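\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{A short proof of $\Gamma$-convergence for a cavity reconstruction problem in cardiac electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beretta, Cerutti, Pierotti and Ratti justified a phase-field method for reconstructing Lipschitz cavities in a semilinear Neumann problem by two $\Gamma$-convergence theorems, one for the interface width and one for the conductivity of a fictitious material. We give a single elementary proof of both. It also shows that the two parameters may vanish together, at arbitrary rates, and that the phase fields may range over a closed convex set.
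\end{abstract}

\section{Introduction}

This paper concerns the recovery of an insulating cavity $D$ in a domain $\Omega\subset\R^2$ from the values, on an arc $\Sigma\subset\partial\Omega$, of the solution $u(D)$ of
\begin{equation}\label{cavity}
\left\{
\begin{aligned}
-\Delta u+u^3&=f &&\text{in }\Omega\setminus D,\\
\partial_{\mathbf n}u&=0 &&\text{on }\partial\Omega\cup\partial D.
\end{aligned}
\right.
\end{equation}
In cardiac electrophysiology $u$ is a stationary transmembrane potential and $D$ is an ischemic region. Uniqueness for this inverse problem was established in \cite{BCP}.

For the reconstruction, Beretta, Cerutti, Pierotti and Ratti \cite{BCPR} minimize
\[
J(D)=\frac12\int_\Sigma(u(D)-u_{meas})^2\,d\sigma+\alpha\Per(D)
\]
over a class $\mathcal D$ of uniformly Lipschitz cavities. Following \cite{BC} and \cite{BRV}, they approximate $J$ twice. Giving the cavity a conductivity $\delta>0$ produces a functional $J_\delta$, and replacing the perimeter by a Modica--Mortola energy \cite{MM,M} produces $J_{\delta,\e}$. The phase fields are required to have a prescribed sublevel set in $\mathcal D$. Their main result is that, in $L^1(\Omega)$,
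\begin{equation}\label{two}
J_{\delta,\e}\xrightarrow{\ \Gamma\ }J_\delta\quad(\e\to0),
\qquad\qquad
J_\delta\xrightarrow{\ \Gamma\ }J\quad(\delta\to0);
\end{equation}
see Theorems 4.8 and 4.13 of \cite{BCPR}, whose arXiv numbering we use throughout. The proof of the first limit combines a stability estimate based on a weighted Poincar\'e inequality, the Modica--Mortola theorem, and an approximation by smooth cavities within $\mathcal D$ based on \cite{V}. The second limit rests on a five-step argument, adapted from Rondi \cite{R}, which uses $L^\infty$ bounds and a weighted Caccioppoli inequality.

Here we obtain both limits as cases of one statement, Theorem \ref{main}, with none of these tools. Two observations shorten the proof.

First, the behaviour of the potentials inside and near the cavity need not be determined. In the weak formulation, H\"older's inequality moves part of each vanishing coefficient onto the \emph{test function}, and the energy bound controls what is left. One continuity result then serves for both limits.

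Second, the cavity need not be smoothed. A profile of the signed distance from the Lipschitz set itself satisfies the level set constraint automatically. Its energy is computed from the lower semicontinuity of the total variation and a bound for the area of a chain of discs.

Several ingredients come from earlier work. Weak limits away from the cavity are used in \cite{BCPR}, following \cite{R}. That compactness of the trace can replace a local energy estimate is remarked in \cite{ABCRV}, for cavities in elasticity. The lower bound for the phase-field energy and the transition profile are those of Modica \cite{M}, and the profile is centred at the prescribed level as in \cite{BCPR}. Lemma \ref{layer} is a weighted form of an argument of Ambrosio, Colesanti and Villa \cite{ACV} on one-sided Minkowski contents, which is also presented in \cite{CLL}. The tube inequality in its proof is classical and goes back to work of Hotelling; see \cite{JS}. All these steps are proved below, and no result of \cite{BCPR} is assumed.

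Section \ref{sec:notation} contains the assumptions and the compactness of $\mathcal D$. Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:recon} proves the theorem. In Section \ref{sec:final} we answer a question of \cite{BCPR} about convex sets of phase fields.

\section{Notation and main assumptions}\label{sec:notation}

\begin{definition}
A compact set $E\subset\R^2$ has Lipschitz boundary with constants $r_0,L_0$ if every $P\in\partial E$ is the origin of a Cartesian frame in which
\begin{equation}\label{chart}
E\cap B_{r_0}(P)=\{x\in B_{r_0}(P):x_2\ge\psi(x_1)\}
\end{equation}
for some $\psi$ with $\psi(0)=0$ and $\|\psi\|_{C^{0,1}(-r_0,r_0)}\le L_0$.
\end{definition}

Such a set is the closure of its interior, so it is determined by the a.e.\ class of $\chi_E$. We fix $r_0,L_0,d_0>0$ and an integer $M\ge1$.

\begin{assumption}
$\Omega\subset\R^2$ is a bounded Lipschitz domain, $\Sigma\subset\partial\Omega$ is an open arc, and $u_{meas}\in L^2(\Sigma)$.
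\end{assumption}

\begin{assumption}\label{as:D}
The class $\mathcal D$, supposed nonempty, consists of the sets $D=D^1\cup\dots\cup D^N\subset\Omega$, $1\le N\le M$, having Lipschitz boundary with constants $r_0,L_0$, where the $D^j$ are compact and simply connected, and
\[
\dist(D^i,D^j)\ge d_0\quad(i\ne j),\qquad \dist(D,\partial\Omega)\ge2d_0.
\]
\end{assumption}

\begin{assumption}
$f\in L^{4/3}(\Omega)$ vanishes outside $\Omega_{d_0}=\{x\in\Omega:\dist(x,\partial\Omega)\le d_0\}$.
\end{assumption}

In \cite{BCPR} the source is moreover bounded and nonnegative. The empty cavity may be added to $\mathcal D$ at no cost, with $\dist(\cdot,\emptyset)=+\infty$ and with the constant $1$ as its recovery sequence. We write
\[
\Omega_D=\Omega\setminus D,\qquad \Omega_D^r=\{x\in\Omega:\dist(x,D)>r\},
\]
and we denote by $\TV$ the total variation in $\Omega$.

We use the following textbook facts; see for instance \cite{AFP,G,HP}.
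\begin{itemize}
\item On a bounded Lipschitz open subset of $\R^2$, $H^1$ functions extend to $H^1(\R^2)$, and the embedding in $L^4$ and the trace map into $L^2$ of the boundary are compact. Also, Poincar\'e's inequality holds:
\begin{equation}\label{poincare}
\|u\|_{H^1(\Omega)}\le C\big(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^4(\Omega_{d_0})}\big).
\end{equation}
\item $\TV$ is lower semicontinuous in $L^1(\Omega)$. For $D\in\mathcal D$, the perimeter $\Per(D)=\TV(\chi_{\Omega_D})$ is the length of $\partial D$.
\item A uniformly bounded sequence of nonempty compact sets has a subsequence converging in the Hausdorff metric, and limits of connected sets are connected.
\item The Lipschitz boundary of a compact planar set consists of finitely many disjoint rectifiable Jordan curves. By the Jordan--Schoenflies theorem, the set is simply connected if and only if there is just one curve.
\end{itemize}

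The compactness of classes like $\mathcal D$ is well known; see \cite[Section 2.4]{HP} and \cite[Proposition 2.3]{BCPR}. We include a direct proof.

\begin{proposition}\label{compact}
Every sequence $D_n\in\mathcal D$ has a subsequence such that $D_n\to D\in\mathcal D$ in the Hausdorff metric and $\chi_{D_n}\to\chi_D$ a.e.
\end{proposition}

\begin{proof}
Along a subsequence $N$ is constant, $D_n^j\to D^j$ and $\partial D_n^j\to S^j$. The sets $S^j\subset D^j$ are compact and connected, and the distance conditions of Assumption \ref{as:D} pass to the limit. Put $D=\bigcup_jD^j$ and $S=\bigcup_jS^j$.

If $x\in D\setminus S$, a small disc about $x$ meets $D_n$ and misses $\partial D_n$ for large $n$. It therefore lies in $D_n$, and so in $D$. If $x\notin D$, then $x\notin D_n$ for large $n$. Hence $\partial D\subset S$, and $\chi_{D_n}\to\chi_D$ outside $S$.

Let $P\in S$ and take $P_n\in\partial D_n$ with $P_n\to P$. Along a further subsequence the frames at $P_n$ converge and, by the Arzel\`a--Ascoli theorem, the functions $\psi_n$ converge uniformly to some $\psi$ with $\psi(0)=0$ and $\|\psi\|_{C^{0,1}}\le L_0$. In the limit frame, a point of $B_{r_0}(P)$ strictly above the graph of $\psi$ lies in $D_n$ for large $n$. A point strictly below has a neighbourhood which misses $D_n$ for large $n$. Since $D$ is closed, it satisfies \eqref{chart} at $P$.

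Thus $S=\partial D$ is Lipschitz with constants $r_0,L_0$, and in particular has zero area. Finally $\partial D^j=S^j$ is connected, so $D^j$ is simply connected.
\end{proof}

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Well posedness and the energy bound}

Set
\[
\tilde X=\{v\in L^1(\Omega;[0,1]):v=1\text{ a.e.\ in }\Omega_{d_0}\},
\qquad
X_{0,1}=\{\chi_{\Omega_D}:D\in\mathcal D\}.
\]
For $\delta\ge0$ and $v\in\tilde X$, the conductivity $a_\delta(v)=\delta+(1-\delta)v$ satisfies
\begin{equation}\label{a}
v\le a_\delta(v)\le1+\delta,\qquad a_\delta(v)\ge\min\{1,\delta\}.
\end{equation}
We call the pair $(\delta,v)$ \emph{admissible} in two cases:
\begin{itemize}
\item $\delta>0$ and $v\in\tilde X$, and then we put $\omega=\Omega$;
\item $\delta=0$ and $v=\chi_{\Omega_D}\in X_{0,1}$, and then we put $\omega=\Omega_D$.
\end{itemize}
The direct problem is to find $u\in H^1(\omega)$ such that
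\begin{equation}\label{weak}
\int_\omega\big(a_\delta(v)\nabla u\cdot\nabla\varphi+vu^3\varphi\big)=\int_\Omega f\varphi
\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
By extension, one may equally test with $H^1(\omega)$. For $\delta=0$ this is the weak form of \eqref{cavity}. For $\delta>0$ it is the Neumann problem for $-\operatorname{div}(a_\delta(v)\nabla u)+vu^3=f$ considered in \cite{BCPR}.

\begin{lemma}\label{wp}
For every admissible pair, \eqref{weak} has a unique solution $u=u_\delta(v)$, and
\begin{equation}\label{energy}
\int_\omega\big(a_\delta(v)|\nabla u|^2+vu^4\big)\le\Lambda:=\int_\Omega|f|^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
The solutions are the critical points of the $C^1$ functional $\int_\omega(\frac12a_\delta(v)|\nabla u|^2+\frac14vu^4-fu)$ on $H^1(\omega)$. This functional is strictly convex and coercive, by \eqref{poincare} and \eqref{a} if $\delta>0$, and because both coefficients equal $1$ in $\omega$ if $\delta=0$. So it has exactly one critical point. Let $Q$ be the left side of \eqref{energy}. Taking $\varphi=u$, and using that $v=1$ where $f\neq0$, we get $Q=\int_\omega fu\le\Lambda^{3/4}Q^{1/4}$.
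\end{proof}

When $\delta=0$ we extend $u_0(v)$ to $H^1(\Omega)$ in any way. Both coefficients vanish outside $\omega$, so \eqref{weak} and \eqref{energy} also hold with the integrals taken over $\Omega$.

\subsection{Continuity of the boundary data with respect to $\delta$ and $v$}

\begin{proposition}\label{cont}
Let $(\delta_n,v_n)$ and $(\delta,v)$ be admissible, with $\delta_n\to\delta$ and $v_n\to v$ in $L^1(\Omega)$. If $\delta=0$ and $v=\chi_{\Omega_D}$, suppose also that there is $c>0$ such that
\begin{equation}\label{nondeg}
\text{for every }r>0,\quad v_n\ge c\ \text{ a.e.\ in }\Omega_D^r\ \text{ for all large }n.
\end{equation}
Then $u_{\delta_n}(v_n)\to u_\delta(v)$ in $L^2(\Sigma)$.
\end{proposition}

\begin{proof}
Write $u_n=u_{\delta_n}(v_n)$, $a_n=a_{\delta_n}(v_n)$ and $a=a_\delta(v)$, and let $\omega$ be the domain of the limit problem. The hypotheses pass to subsequences, so it suffices to find one subsequence for which the conclusion holds. We may thus assume that $v_n\to v$ and $a_n\to a$ a.e.

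For $0<r<d_0$ put $\omega_r=\Omega$ if $\delta>0$, and $\omega_r=\Omega_D^r$ if $\delta=0$. These open sets contain $\Omega_{d_0}$ and exhaust $\omega$ as $r\downarrow0$. Combining \eqref{energy} and \eqref{a} with \eqref{poincare} if $\delta>0$, or with \eqref{nondeg} if $\delta=0$, we have
\[
\limsup_n\|u_n\|_{H^1(\omega_r)}\le C,\qquad\text{with $C$ independent of }r.
\]
A diagonal subsequence therefore converges to some $u\in H^1(\omega)$ weakly in every $H^1(\omega_r)$ and, by Rellich's theorem on discs, a.e.\ in $\omega$.

Fix $\varphi\in H^1(\Omega)$, and split the left side of the equation for $u_n$ into integrals over $\omega_r$ and $\Omega\setminus\omega_r$. The first passes to the limit. Indeed $a_n\nabla\varphi\to a\nabla\varphi$ in $L^2$, while $v_nu_n^3$ is bounded in $L^{4/3}(\omega_r)$ and converges a.e., hence weakly, to $vu^3$. By H\"older's inequality and \eqref{energy}, the second has modulus at most
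\[
\Lambda^{1/2}\Big(\int_{\Omega\setminus\omega_r}a_n|\nabla\varphi|^2\Big)^{1/2}
+\Lambda^{3/4}\Big(\int_{\Omega\setminus\omega_r}v_n\varphi^4\Big)^{1/4}.
\]
Let $n\to\infty$. Since $a=v=0$ outside $\omega$, dominated convergence gives
\begin{multline*}
\Big|\int_{\omega_r}\big(a\nabla u\cdot\nabla\varphi+vu^3\varphi\big)-\int_\Omega f\varphi\Big|\\
\le\Lambda^{1/2}\Big(\int_{\omega\setminus\omega_r}a|\nabla\varphi|^2\Big)^{1/2}
+\Lambda^{3/4}\Big(\int_{\omega\setminus\omega_r}v\varphi^4\Big)^{1/4}.
\end{multline*}
As $r\downarrow0$ the right side tends to zero. Hence $u$ solves \eqref{weak}, and $u=u_\delta(v)$ in $\omega$ by Lemma \ref{wp}.

Finally, let $\zeta=(1-\dist(\cdot,\partial\Omega)/d_0)^+$. Then $\zeta u_n\rightharpoonup\zeta u$ in $H^1(\Omega)$, and compactness of the trace gives $u_n\to u$ in $L^2(\partial\Omega)$.
\end{proof}

With $\delta_n=0$ this also contains the continuity of $D\mapsto u(D)|_\Sigma$, obtained in \cite[Corollary 3.3]{BCPR} from $H^{3/2}$ regularity.

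\section{Reconstruction of cavities}\label{sec:recon}

\subsection{Phase-field relaxation}

Fix $\alpha>0$, $\eta\in(0,1)$, and a continuous potential $W:[0,1]\to[0,\infty)$ vanishing exactly at $0$ and $1$. Define $\gamma$ by $2\gamma\int_0^1\sqrt W=1$. The main case in \cite{BCPR} is $W(s)=s^2(1-s)^2$, for which $\gamma=3$. Let
\[
\mathcal A=\big\{v\in\tilde X:\{v\ge\eta\}=\Omega_D\text{ a.e.\ for some }D\in\mathcal D\big\},
\qquad \mathcal K_\eta=\mathcal A\cap H^1(\Omega),
\]
and note that $X_{0,1}\subset\mathcal A$. Define
\begin{align*}
F_\delta(v)&=\frac12\int_\Sigma(u_\delta(v)-u_{meas})^2\,d\sigma &&\text{for $(\delta,v)$ admissible},\\
G_\e(v)&=\gamma\int_\Omega\Big(\e|\nabla v|^2+\frac{W(v)}\e\Big) &&\text{for }\e>0,\ v\in\mathcal K_\eta,\\
G_0(v)&=\TV(v) &&\text{for }v\in X_{0,1},
\end{align*}
and extend $G_\e$ and $G_0$ by $+\infty$ to the rest of $L^1(\Omega)$. For parameters in
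\[
\mathcal P=\{(\delta,\e):\delta>0,\ \e\ge0\}\cup\{(0,0)\}
\]
set
\[
J_{\delta,\e}=F_\delta+\alpha G_\e,
\]
with the value $+\infty$ wherever $G_\e=+\infty$. The functionals $J_\delta$ and $J$ in \eqref{two} are $J_{\delta,0}$ and $J_{0,0}$.

We need two lemmas. The first says that the level set constraint gives both compactness and condition \eqref{nondeg}.

\begin{lemma}\label{phase}
If $v_n\in\mathcal A$ and $\int_\Omega W(v_n)\to0$, then a subsequence converges in $L^1(\Omega)$ to some $\chi_{\Omega_D}\in X_{0,1}$ and satisfies \eqref{nondeg} with $c=\eta$.
\end{lemma}

\begin{proof}
Let $\{v_n\ge\eta\}=\Omega_{D_n}$ a.e. Pass to a subsequence such that $D_n\to D$ as in Proposition \ref{compact} and $W(v_n)\to0$ a.e. For a.e.\ $x$, the numbers $v_n(x)$ can accumulate only at $0$ and $1$. They are eventually $\ge\eta$ if $x\notin D$, and eventually $<\eta$ if $x\in D$. So $v_n\to\chi_{\Omega_D}$ a.e.\ and in $L^1(\Omega)$. Hausdorff convergence gives $\Omega_D^r\subset\Omega_{D_n}$ for large $n$, whence \eqref{nondeg}.
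\end{proof}

The second computes the energy of a thin layer around a Lipschitz boundary.

\begin{lemma}\label{layer}
Let $D\in\mathcal D$, and let $\rho$ be the signed distance from $\partial D$, positive outside $D$. Let $h:\R\to[0,\infty)$ be bounded and compactly supported, with finitely many discontinuities. Then
\[
I_\e(h):=\frac1\e\int_\Omega h(\rho/\e)\ \longrightarrow\ \Per(D)\int_\R h\qquad\text{as }\e\downarrow0.
\]
\end{lemma}

\begin{proof}
Let $H(t)=\int_{-\infty}^th$. Then $H(\rho/\e)\to(\int h)\chi_{\Omega_D}$ in $L^1(\Omega)$. Since $\rho$ is $1$-Lipschitz, $\TV(H(\rho/\e))\le I_\e(h)$. By lower semicontinuity,
\begin{equation}\label{lower}
\liminf_{\e\downarrow0}I_\e(h)\ge\Per(D)\int h.
\end{equation}

Next we show that
\begin{equation}\label{tube}
|\{|\rho|\le t\}|\le2t\Per(D)+M\pi t^2\qquad(t>0).
\end{equation}
Divide a boundary curve of length $L$ into arcs shorter than $s$ by consecutive points $p_0,\dots,p_q$. The discs $B_i$ of centre $p_i$ and radius $R=t+s$ cover the closed $t$-neighbourhood of the curve. Slicing parallel to $p_i-p_{i-1}$ gives $|B_i\setminus B_{i-1}|\le2R|p_i-p_{i-1}|$, so their union has area at most $\pi R^2+2RL$. Let $s\to0$ and sum over the curves to get \eqref{tube}.

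Now choose $m,T>0$ such that $k:=m\chi_{[-T,T]}\ge h$. By \eqref{tube}, $\limsup I_\e(k)\le\Per(D)\int k$. Applying \eqref{lower} to $k-h$, we conclude that
\[
\limsup_{\e\downarrow0}I_\e(h)\le\limsup_{\e\downarrow0}I_\e(k)-\liminf_{\e\downarrow0}I_\e(k-h)\le\Per(D)\int h.\qedhere
\]
\end{proof}

\subsection{Analysis of the $\Gamma$-limits}

\begin{theorem}\label{main}
Let $(\delta_n,\e_n)\in\mathcal P$ converge to $(\delta,0)$, where $\delta\ge0$. Then $J_{\delta_n,\e_n}$ $\Gamma$-converges to $J_{\delta,0}$ in $L^1(\Omega)$. That is, for every $v\in L^1(\Omega)$:
\begin{itemize}
\item[(i)] $J_{\delta,0}(v)\le\liminf_nJ_{\delta_n,\e_n}(v_n)$ for every sequence $v_n\to v$ in $L^1(\Omega)$;
\item[(ii)] $J_{\delta,0}(v)\ge\limsup_nJ_{\delta_n,\e_n}(v_n)$ for some sequence $v_n\to v$ in $L^1(\Omega)$.
\end{itemize}
\end{theorem}

The case $\delta_n=\delta>0$, $\e_n>0$ is Theorem 4.8 of \cite{BCPR}. The case $\delta_n>0=\delta$, $\e_n=0$ is their Theorem 4.13.

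\begin{proof}
We first observe that
\begin{equation}\label{misfit}
v_n\to v\text{ in }L^1(\Omega),\ \ \sup_nG_{\e_n}(v_n)<\infty
\quad\Longrightarrow\quad
v\in X_{0,1},\ \ F_{\delta_n}(v_n)\to F_\delta(v).
\end{equation}
Indeed $v_n\in\mathcal A$ and $\gamma\int_\Omega W(v_n)\le\e_nG_{\e_n}(v_n)\to0$. By Lemma \ref{phase}, $v\in X_{0,1}$, and every subsequence has a further subsequence to which Proposition \ref{cont} applies.

\smallskip
\emph{(i)} We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit and that \eqref{misfit} applies. Let $\Phi(s)=2\gamma\int_0^s\sqrt W$, so that $\Phi(0)=0$ and $\Phi(1)=1$. Then
\begin{equation}\label{modica}
\TV(\Phi(v_n))\le G_{\e_n}(v_n).
\end{equation}
This is an identity if $\e_n=0$. Otherwise it follows from $2\sqrt{W(v_n)}\,|\nabla v_n|\le\e_n|\nabla v_n|^2+W(v_n)/\e_n$. Since $\Phi(v_n)\to\Phi(v)=v$ in $L^1(\Omega)$, we get $\TV(v)\le\liminf_nG_{\e_n}(v_n)$. Together with \eqref{misfit}, this proves (i).

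\smallskip
\emph{(ii)} We may assume that $v=\chi_{\Omega_D}\in X_{0,1}$. Fix $\beta>0$. The function $s\mapsto\int_\eta^s(W+\beta)^{-1/2}$ maps $[0,1]$ increasingly onto an interval $[t_0,t_1]$ with $t_0<0<t_1$. Let $g$ be its inverse, extended by $0$ on the left and by $1$ on the right. Then $g'=\sqrt{W(g)+\beta}$ in $(t_0,t_1)$, and we set $g'=0$ elsewhere. Thus
\[
g(t)\ge\eta\iff t\ge0,\qquad\qquad W(g)\le(g')^2\ \text{ on }\R.
\]

Put $w_\e=g(\rho/\e)$ for $\e>0$, and $w_0=v$. Then $w_\e\to v$ in $L^1(\Omega)$ as $\e\to0$. For $0<\e\le d_0/t_1$, the function $w_\e$ is Lipschitz, equals $1$ in $\Omega_{d_0}$, and satisfies $\{w_\e\ge\eta\}=\Omega_D\cup\partial D$. Hence $w_\e\in\mathcal K_\eta$, and by Lemma \ref{layer}
\[
G_\e(w_\e)\le2\gamma I_\e\big((g')^2\big)\ \longrightarrow\ 2\gamma\Per(D)\int_\R(g')^2 .
\]
Moreover $2\gamma\int_\R(g')^2=2\gamma\int_0^1\sqrt{W+\beta}\le1+2\gamma\sqrt\beta$. Using \eqref{misfit} for large $n$, we obtain
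\[
\limsup_nJ_{\delta_n,\e_n}(w_{\e_n})\le J_{\delta,0}(v)+2\alpha\gamma\sqrt\beta\,\Per(D).
\]
A diagonal sequence, with $\beta\to0$, proves (ii).
\end{proof}

\begin{corollary}\label{minima}
In the setting of Theorem \ref{main}, suppose that $J_{\delta_n,\e_n}(v_n)\le\inf J_{\delta_n,\e_n}+o(1)$. Then a subsequence of $v_n$ converges in $L^1(\Omega)$ to a minimizer of $J_{\delta,0}$.
\end{corollary}

\begin{proof}
By (ii), $\limsup_nJ_{\delta_n,\e_n}(v_n)\le\inf J_{\delta,0}<\infty$. Lemma \ref{phase} then gives a convergent subsequence, and its limit is a minimizer by (i).
\end{proof}

\section{Final remarks}\label{sec:final}

Corollary \ref{minima} is stated for almost minimizers because $\mathcal K_\eta$ is not closed in $H^1(\Omega)$, contrary to Lemma 4.6 in the arXiv version of \cite{BCPR}. To see this, take $D\in\mathcal D$ and an open disc $B\subset D$ of diameter less than $r_0$, so that $\overline B\notin\mathcal D$. For small $\kappa>0$ and large $n$, the functions
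\[
\min\{1,\eta+\rho^+/d_0\}-\kappa\dist(\cdot,\R^2\setminus B)-\rho^-/n
\]
belong to $\mathcal K_\eta$, but their $H^1$ limit $v$ has $\{v<\eta\}=B$. This does not affect the validity of \eqref{two}.

The final remarks of \cite{BCPR} ask whether $\mathcal K_\eta$ can be replaced by a weakly closed \emph{convex} set of phase fields. One can take its closed convex hull. The reason is an elementary instance of Milman's converse to the Krein--Milman theorem.

\begin{proposition}
Let $\mathcal H$ be the closed convex hull of $\mathcal K_\eta$ in $H^1(\Omega)$. Every characteristic function in the $L^1$ closure of $\mathcal H$ belongs to $X_{0,1}$, and Theorem \ref{main} holds with $\mathcal H$ in place of $\mathcal K_\eta$.
\end{proposition}

\begin{proof}
Let $\mathcal C\subset\tilde X$ be the closed convex hull of $\mathcal A$ in $L^1(\Omega)$. It contains $\mathcal H$ and $X_{0,1}$. Suppose that $v_n\in\mathcal C$ converge in $L^1(\Omega)$ to a characteristic function $v$. On $\tilde X$ the distance
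\[
\ell(w)=\|w-v\|_{L^1(\Omega)}=\int_\Omega\big(v(1-w)+(1-v)w\big)
\]
is affine and continuous, so $\inf_{\mathcal A}\ell=\inf_{\mathcal C}\ell=0$. Lemma \ref{phase} applies to any sequence in $\mathcal A$ converging to $v$, and gives $v=\chi_{\Omega_D}\in X_{0,1}$.

Fix $r>0$. By contradiction, the same lemma provides $\theta>0$ such that $w\ge\eta$ a.e.\ in $\Omega_D^r$ whenever $w\in\mathcal A$ and $\ell(w)<\theta$. Hence every $w\in\mathcal A$ satisfies
\[
w\ge\eta\big(1-\ell(w)/\theta\big)\quad\text{a.e.\ in }\Omega_D^r.
\]
This inequality is preserved by convex combinations and $L^1$ limits, so it holds on $\mathcal C$. Therefore $v_n$ satisfies \eqref{nondeg} with $c=\eta/2$.

The hypothesis of \eqref{misfit} forces $W(v)=0$ a.e., so the limit there is a characteristic function. By the above and Proposition \ref{cont}, \eqref{misfit} remains true for $\mathcal H$. The proofs of (i) and (ii) are unchanged.
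\end{proof}

On $\mathcal H$, the functional $J_{\delta,\e}$ with $\delta,\e>0$ attains its minimum, by the direct method and Proposition \ref{cont}. Corollary \ref{minima} also holds there. The convergent subsequence now comes from \eqref{modica} and the compact embedding $BV(\Omega)\subset L^1(\Omega)$, since $\Phi$ is a homeomorphism of $[0,1]$. The set $\mathcal H$ is not explicit, however, and we make no claim about minimization over all of $\tilde X\cap H^1(\Omega)$, which is the problem solved numerically in \cite{BCPR}.

\end{document}
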